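\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\B}{\mathbb{B}^2}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}

\title[The three-point theorem]{An elementary proof of the three-point theorem
on holomorphic extension from the sphere to the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baracco's theorem that the complex lines through three
non-collinear points of the ball of $\C^2$ test holomorphic extendibility of
continuous functions on the sphere. The main step uses only Cauchy's formula in
one variable and polynomial approximation on a real interval.
\newline
MSC: 32A40, 32A26, 32V25
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a continuous function on the boundary $S$ of the unit ball
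$\B\subset\C^2$. Which families of complex lines detect whether $f$ extends
holomorphically to $\B$? Agranovsky and Val'skii \cite{AV} showed that the
family of all lines does. The lines through one interior point do not, as
$|\zeta_1|^2$ shows. The lines through two interior points do if $f$ is real
analytic (Agranovsky \cite{A09}) or $C^\infty$, but not if $f$ is only $C^k$
(Globevnik \cite{G1}). The following statement was conjectured by Agranovsky and
proved by Baracco \cite{B}.

\begin{Thm}\label{main}
Let $P_1,P_2,P_3\in\B$ be three points which do not lie on one complex line. If
$f\in C(S)$ extends holomorphically along every complex line containing one of
them, then $f$ has a continuous extension to $\overline{\B}$ which is
holomorphic in $\B$.
\end{Thm}

Baracco lifts $f$ to CR manifolds in the projectivized cotangent bundle, and
applies Tumanov's theorem on propagation of CR extendibility, the edge of the
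wedge theorem and the continuity principle. Globevnik \cite{G2} gave a second
proof, which also allows points outside the ball. It rests on a characterization
of polyanalytic functions, obtained by Lewy--Rossi extension from unions of
semiquadrics, and it ends with an appeal to \cite{AV}. Kytmanov and Myslivets
\cite{KM1,KM2} treat finite sets of points in any dimension by means of the
invariant Poisson kernel. The proof in Section 2 uses no CR geometry and no
earlier extension theorem. From function theory in the ball it takes only the
textbook facts (a)--(c) listed there.

We fix some terminology. To say that $f$ \emph{extends holomorphically along} a
complex line $L$ means that $f|_{L\cap S}$ has a continuous extension to
$L\cap\overline{\B}$ which is holomorphic in $L\cap\B$. We put
\[
E(f)=\{z\in\B:\ f\text{ extends holomorphically along all complex lines through }z\}.
\]
We shall show that whenever $E(f)$ contains two points, it contains an arc
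joining them. The plan of enlarging $E(f)$ along the line through two of its
points comes from Agranovsky's preprint \cite{A10}, whose proof is incomplete
according to \cite{G2}. It was carried out, for the whole complex line, in
\cite[Theorem 1.2]{G2}.

The new part is the following argument. Let $(s,0)\in E(f)$ with $s$ real, and
let $p$ be a polynomial. Compute the integral of
$f(\zeta)\bar\zeta^\beta p(\zeta_1)$ over $S$ by residues on the lines through
$(s,0)$. On each line the only pole in the ball is at the Euclidean center of
the disc, and the first coordinate of this center is a real number between $0$
and $s$. (These centers also appear as poles in \cite{A10,G2}.) The integral is
therefore controlled by the restriction of $p$ to that real interval. If $E(f)$
contains such points on both sides of the origin, the integral is controlled by
each of two non-overlapping intervals. The Weierstrass theorem then forces it to
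vanish as soon as $p$ has a zero of order greater than $|\beta|$ at $0$.

\section{Proof of Theorem \ref{main}}

Let $\sigma$ be the rotation invariant probability measure on $S$, and let
$\langle z,w\rangle=z_1\bar w_1+z_2\bar w_2$. For $h\in C(S)$ and $z\in\B$ put
\[
C[h](z)=\int_S\frac{h(\zeta)\,d\sigma(\zeta)}{(1-\langle z,\zeta\rangle)^2},
\qquad
P[h](z)=\int_S\frac{(1-|z|^2)^2}{|1-\langle z,\zeta\rangle|^4}\,h(\zeta)\,d\sigma(\zeta).
\]
Clearly $C[h]$ is holomorphic in $\B$. We use the following facts
\cite[\S\S1.4, 2.2, 2.4, 3.3]{R}.

\begin{enumerate}
\item[(a)] For each $z\in\B$ there is an involutive automorphism $\phi_z$ of
$\B$, holomorphic near $\overline{\B}$, which exchanges $0$ and $z$ and takes
complex lines to complex lines. For $z=(s,0)$ with $s$ real, it is
\[
\phi_s(\zeta)=\Bigl(\frac{s-\zeta_1}{1-s\zeta_1},\
\frac{-\sqrt{1-s^2}\,\zeta_2}{1-s\zeta_1}\Bigr).
\]
\item[(b)] $P[h](z)=\int_S h\circ\phi_z\,d\sigma$, and $P[h]$ extends
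continuously to $\overline{\B}$ with boundary values $h$.
\item[(c)] With respect to $d\sigma(v)$, the function $|v_1|^2$ is uniformly
distributed on $[0,1]$, and
\[
\int_S h\,d\sigma=\int_S\Bigl(\frac1{2\pi i}\int_{|\lambda|=1}
h(\lambda v)\,\frac{d\lambda}{\lambda}\Bigr)d\sigma(v).
\]
\end{enumerate}
By (a) we have $E(f\circ\phi_z)=\phi_z(E(f))$. Also, $E(qf)\supset E(f)$ if $q$
is holomorphic near $\overline{\B}$. Throughout, $f\in C(S)$, the letters
$\alpha,\beta$ denote pairs of nonnegative integers, and $I_s$ is the real
interval with endpoints $0$ and $s$.

We begin with the residue computation.

\begin{Lem}\label{residue}
Let $(s,0)\in E(f)$ with $s$ real and nonzero. Fix $\beta$ and put
$m=|\beta|+1$. There is a constant $K$ such that
\[
\Bigl|\int_S f(\zeta)\,\bar\zeta^\beta p(\zeta_1)\,d\sigma\Bigr|
\le K\int_{I_s}|p^{(m)}(x)|\,dx
\]
for every polynomial $p\in\C[x]$ divisible by $x^m$.
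\end{Lem}

\begin{proof}
Let $h=f\bar\zeta^\beta p(\zeta_1)$. Since $\phi_s$ is an involution, (b) and
(c) give $\int_S h\,d\sigma=P[h\circ\phi_s](s,0)=\int_S J(v)\,d\sigma(v)$, where
\[
J(v)=\frac1{2\pi i}\int_{|\lambda|=1}h(\phi_s(\lambda v))\,
\frac{(1-s^2)^2}{|1-s\lambda v_1|^4}\,\frac{d\lambda}{\lambda}.
\]
By hypothesis $\lambda\mapsto f(\phi_s(\lambda v))$ has a holomorphic extension
$F_v$ to the unit disc, and $|F_v|\le\max_S|f|$. For $|\lambda|=1$ we have
\[
\overline{1-s\lambda v_1}=\frac{\lambda-s\bar v_1}{\lambda},\qquad
\overline{\phi_s(\lambda v)}=
\frac{\bigl(s\lambda-\bar v_1,\ -\sqrt{1-s^2}\,\bar v_2\bigr)}{\lambda-s\bar v_1}.
\]
Hence, by Cauchy's formula,
\[
J(v)=\frac1{2\pi i}\int_{|\lambda|=1}
\frac{H_v(\lambda)\,p(u_v(\lambda))}{(\lambda-s\bar v_1)^{m+1}}\,d\lambda
=\frac1{m!}\bigl(H_v\cdot(p\circ u_v)\bigr)^{(m)}(s\bar v_1),
\]
where $u_v(\lambda)=(s-\lambda v_1)/(1-s\lambda v_1)$ and
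\[
H_v(\lambda)=F_v(\lambda)\,(s\lambda-\bar v_1)^{\beta_1}
\bigl(-\sqrt{1-s^2}\,\bar v_2\bigr)^{\beta_2}\,
\frac{(1-s^2)^2\lambda}{(1-s\lambda v_1)^2}.
\]
The functions $H_v$ and $u_v$ are holomorphic in the unit disc and bounded there
uniformly in $v$. As $|s\bar v_1|\le|s|<1$, their derivatives of order at most
$m$ at $s\bar v_1$ are also bounded uniformly in $v$. So, with $K'$ independent
of $v$ and $p$,
\[
|J(v)|\le K'\sum_{k=0}^m|p^{(k)}(x_v)|,\qquad
x_v=u_v(s\bar v_1)=s\,\frac{1-|v_1|^2}{1-s^2|v_1|^2}.
\]
The map $y\mapsto s(1-y)/(1-s^2y)$ is a diffeomorphism of $[0,1]$ onto $I_s$.
Thus, by (c), $\int_S|J|\,d\sigma$ is at most a constant times
$\sum_{k\le m}\int_{I_s}|p^{(k)}|\,dx$. Finally, for $k<m$ we have
$p^{(k)}(0)=0$, and hence
$\int_{I_s}|p^{(k)}|\,dx\le\int_{I_s}|p^{(k+1)}|\,dx$.
\end{proof}

\begin{Cor}\label{moments}
If $(a,0),(b,0)\in E(f)$ with $a<0<b$, then
\[
\int_S f(\zeta)\,\zeta_1^j\,\bar\zeta^\beta\,d\sigma=0\qquad\text{for }j>|\beta|.
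\]
\end{Cor}

\begin{proof}
Write $\Lambda(p)=\int_S f\bar\zeta^\beta p(\zeta_1)\,d\sigma$ and
$m=|\beta|+1\le j$. Let $\varepsilon>0$. Polynomials are dense in $L^1[a,b]$, so
there is a polynomial $r$ with
\[
\int_a^0|r|\,dx+\int_0^b|(x^j)^{(m)}-r|\,dx<\varepsilon .
\]
Let $p$ be the polynomial divisible by $x^m$ with $p^{(m)}=r$. Apply Lemma
\ref{residue} to $p$ with $s=a$, and to $x^j-p$ with $s=b$. This gives
$|\Lambda(x^j)|\le|\Lambda(p)|+|\Lambda(x^j-p)|\le K\varepsilon$, with $K$
independent of $\varepsilon$.
\end{proof}

The next lemma will be used twice. Its proof is a familiar argument with
reproducing kernels; compare the use of the polarized Poisson integral in
\cite{KM1,KM2}. A \emph{set of uniqueness} in a domain is a subset on which no
nonzero holomorphic function of that domain vanishes identically.

\begin{Lem}\label{PC}
Let $V$ be either $\C^2$ or the $z_1$-axis, let $T$ be a set of uniqueness in
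$V\cap\B$, and let $g\in C(S)$. Suppose that $P[qg](z)=0$ whenever $z\in T$ and
$q$ is holomorphic near $\overline{\B}$ with $q(z)=0$. If $V$ is the axis, this
is required only for $q=q(\zeta_1)$. Then $P[g]=C[g]$ on $V\cap\B$.
\end{Lem}

\begin{proof}
Put $k_w(\zeta)=(1-\langle\zeta,w\rangle)^{-2}$. By the definitions,
\begin{equation}\label{kernel}
C[k_zh](z)=k_z(z)\,P[h](z)\qquad(h\in C(S),\ z\in\B).
\end{equation}
Fix $w\in V\cap\B$. For $z\in T$ the hypothesis applies to
$q=(k_w-k_w(z))/k_z$, and \eqref{kernel} with $h=qg$ gives
\[
C[k_wg](z)=k_w(z)\,C[g](z).
\]
Both sides are holomorphic in $z$, so this holds for all $z\in V\cap\B$. Taking
$z=w$ and using \eqref{kernel} again, we get $P[g](w)=C[g](w)$.
\end{proof}

We can now prove the statement about two points, which is the part of
\cite[Theorem 1.2]{G2} that we need.

\begin{Thm}\label{two}
If $(a,0),(b,0)\in E(f)$ with $a<b$ real, then $(t,0)\in E(f)$ for $a<t<b$.
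\end{Thm}

\begin{proof}
For $a<t<b$, the map $\phi_t$ sends $(a,0)$ and $(b,0)$ to real points of the
$z_1$-axis on opposite sides of the origin. It is therefore enough to assume
$a<0<b$ and to prove that $0\in E(f)$. We claim that
\begin{equation}\label{all}
\int_S f(\zeta)\,\zeta^\alpha\bar\zeta^\beta\,d\sigma=0
\qquad\text{for }|\alpha|>|\beta|.
\end{equation}
Replacing $\zeta_2\bar\zeta_2$ by $1-\zeta_1\bar\zeta_1$ produces monomials with
the same value of $|\alpha|-|\beta|$, so we may assume $\alpha_2\beta_2=0$. The
case $\alpha_2=0$ is Corollary \ref{moments}.

Suppose that $\alpha_2>0$ and $\beta_2=0$, and put $g=\zeta^\alpha f$. Let
$a<t<b$, and let $q=q(\zeta_1)$ be holomorphic near the closed unit disc with
$q(t)=0$. Then $q\circ\phi_t=\sum_{j\ge1}c_j\zeta_1^j$ uniformly on $S$.
Corollary \ref{moments} applies to $g\circ\phi_t$, and together with (b) it gives
\[
P[qg](t,0)=\sum_{j\ge1}c_j\int_S(g\circ\phi_t)\,\zeta_1^j\,d\sigma=0 .
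\]
An interval is a set of uniqueness in the disc, so $C[g](z_1,0)=P[g](z_1,0)$ for
$|z_1|<1$ by Lemma \ref{PC}. This holomorphic function of $z_1$ has boundary
values zero by (b), because $g$ vanishes where $\zeta_2=0$. Hence
\[
0\equiv C[g](z_1,0)=\sum_{l\ge0}(l+1)\,z_1^l\int_S f(\zeta)\,\zeta^\alpha\bar\zeta_1^{\,l}\,d\sigma ,
\]
and \eqref{all} is proved.

For $n\ge1$ consider the continuous function
$f_n(\zeta)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}\zeta)e^{in\theta}d\theta$ on
$S$. By rotation invariance, $\int_S f_n\zeta^\alpha\bar\zeta^\beta d\sigma$
equals $\int_S f\zeta^\alpha\bar\zeta^\beta d\sigma$ if $|\alpha|-|\beta|=n$,
and is zero otherwise. By \eqref{all} it is always zero, so $f_n\equiv0$ by the
Stone--Weierstrass theorem. Thus all negative Fourier coefficients of $f$ vanish
on every circle $\{e^{i\theta}\zeta\}$, which means that $0\in E(f)$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
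The map $\phi_{P_1}$, followed by a unitary map, takes $P_1$ and $P_2$ to real
points of the $z_1$-axis. So, by Theorem \ref{two}, $E(f)$ contains infinitely
many points $Q$ of the complex line through $P_1$ and $P_2$. Composing with
$\phi_{P_3}$, we may assume that $P_3=0$. Since $P_3$ is not on that line, the
complex lines $\C Q$ are distinct. By Theorem \ref{two} again, after a unitary
map, $E(f)$ contains each segment $[0,Q]$.

It follows that $E(f)$ is a set of uniqueness in $\B$. Indeed, if a holomorphic
function vanishes on these segments, then each homogeneous term of its Taylor
series at $0$ vanishes on the infinitely many lines $\C Q$, and so is zero.

Now let $z\in E(f)$, and let $q$ be holomorphic near $\overline{\B}$ with
$q(z)=0$. Along every complex line through the origin, $(qf)\circ\phi_z$ has a
holomorphic extension which vanishes at the origin. By (b), (c) and the mean
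value property, $P[qf](z)=0$. Lemma \ref{PC}, with $V=\C^2$ and $T=E(f)$, gives
$P[f]=C[f]$ in $\B$. This function is holomorphic, and by (b) it is continuous
up to $S$ with boundary values $f$.
\end{proof}

\end{document}
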